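\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
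\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Exceptional Implosions and Moore--Tachikawa Varieties are not Coulomb Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the affine closure of $T^*(G/U_P)$ is not the Coulomb branch of any gauge theory when $P$ is a proper parabolic subgroup of a group $G$ of type $F_4$, $E_6$, $E_7$ or $E_8$, with one possible exception in type $E_6$. We prove the same for the Moore--Tachikawa varieties of these groups, for every hyperbolic punctured surface. Thus the known Coulomb branch realizations of these varieties in type $A$ have no analogue for these groups.

The proof rests on a restriction on the singularities of all Coulomb branches, good or bad: in codimension two, the normalized closure of a symplectic leaf has only singularities of types $A$ and $D$, and their monodromy never contains triality. We combine this with a numerical criterion for a nilpotent orbit to occur as a leaf of a balanced product of a Coulomb branch with a Kostant slice.
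\end{abstract}

\maketitle

\section{Introduction}

Braverman, Finkelberg and Nakajima \cite{BFN1} attach an affine Poisson variety $\M_C(K,\bfN)$, the Coulomb branch, to a connected complex reductive group $K$ and a representation $\bfN$. Several varieties which are defined for every reductive group $G$ turn out to be Coulomb branches when $G$ is $\SL_n$ or $\GL_n$. This holds for the Moore--Tachikawa varieties by \cite{BFN2}, and for the affine closure of $T^*(G/U_P)$ by work of Gannon and Webster \cite{GW}. For the other classical groups, physicists have proposed realizations by orthosymplectic quivers \cite{BTX,BDGHZ1}. For exceptional groups no realization has been found, and it is natural to ask whether one exists.

Our first main result, Theorem \ref{thm:degenerations}, says roughly that the subregular singularity of an exceptional Lie algebra never occurs between two symplectic leaves of a Coulomb branch. We pair it with two further results:
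\begin{enumerate}
\item a criterion for a nilpotent orbit to be a symplectic leaf of one of the above varieties, valid in all Lie types (Theorem \ref{thm:orbits}), and
\item a negative answer to the question, apart from a short list of cases in types $G_2$ and $E_6$ (Theorem \ref{thm:main}).
\end{enumerate}

\subsection{Degenerations of codimension two}
By a \emph{symplectic variety} we mean a variety with symplectic singularities in the sense of \cite{Bea}. Coulomb branches are symplectic varieties \cite{Bel}. A symplectic variety has finitely many leaves, and the normalization of each leaf closure is again a symplectic variety \cite{Kal}.

Along a leaf $S$ of codimension two, a symplectic variety is analytically a product of $S$ with a Kleinian singularity $\C^2/\Gamma$. The group $\pi_1(S)$ acts on the Dynkin diagram of $\Gamma$ by permuting exceptional curves. We call $S$ \emph{exceptional} if this diagram has type $E$, or if it has type $D_4$ and $\pi_1(S)$ is transitive on the three outer nodes. By the theorem of Brieskorn and Slodowy \cite{Slo}, the subregular orbit in the nilpotent cone of a simple Lie algebra is exceptional exactly when the Lie algebra is.

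\begin{Theorem}\label{thm:degenerations}
Let $Z$ be the closure of a symplectic leaf of $\M_C(K,\bfN)$, for any $K$ and $\bfN$. Then the normalization of $Z$ has no exceptional leaf of codimension two.
\end{Theorem}

The closest earlier result is due to Webster \cite{Web2}, who reduces the description of leaves and slices to that of the zero-dimensional leaves of smaller Coulomb branches. For the open leaf, his theorem and the rank one computations of \cite{BFN1} show that only types $A$ and $D$ occur. For the other leaves one meets zero-dimensional leaves of bad theories of any rank, and these are not classified. It is these other leaves that matter for our application, and our proof does not need to classify them.

\begin{Remark}\label{rem:variants}
We use only the three properties of the integrable system $\M_C(K,\bfN)\to\ft_K/W_K$ listed in Definition \ref{def:linear}. Theorems \ref{thm:degenerations} and \ref{thm:main} therefore remain true for any variant of the Coulomb branch construction which produces affine symplectic varieties with these properties.
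\end{Remark}

\subsection{Nilpotent orbits in balanced products}
Let $G$ be a connected reductive group and $\fc=\g^*/\!\!/G$. Let $J\subseteq G\times\fc$ be the centralizer of a Kostant section, so that $J\cong\M_C(G^\vee,0)$ by \cite{BFM}. A homomorphism $\varsigma\colon K\to G^\vee$ makes $J$ act on $\M_C(K,\bfN)$. As in \cite{GW}, we form the affine balanced product
\begin{equation}\label{eq:W}
\W=\W(\varsigma,\bfN):=(G\times\fc)\times^{J}_{\fc}\M_C(K,\bfN).
\end{equation}
This is a Hamiltonian $G$-scheme, whose moment map we denote by $\mu$. We call $\varsigma$ \emph{regular} if the image of $\operatorname{Lie}K$ contains a regular semisimple element. The following examples are all regular.
\begin{enumerate}
\item[(a)] Let $P\subseteq G$ be a parabolic subgroup with unipotent radical $U_P$ and Levi subgroup $L$. The map $L^\vee\to(G\times L)^\vee$ with $\bfN=0$ gives the \emph{partial implosion} $\overline{T^*(G/U_P)}=\Spec\cO(T^*(G/U_P))$. This is the main theorem of \cite{Gan}.
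\item[(b)] The diagonal $G^\vee\to(G^b)^\vee$ with $\bfN=(\g^\vee)^{\oplus g}$ gives the \emph{Moore--Tachikawa variety} $\W_{g,b}$ of a surface of genus $g$ with $b$ punctures \cite{MT}. For $g=0$ this is the construction of Ginzburg and Kazhdan, see \cite[\S5]{BFN2} and \cite{Bie}. For $g>0$ we take as the definition the formula proposed in \cite[\S3.4]{GW}.
\item[(c)] The identity of $G^\vee$ gives the relative Langlands dual of $T^*\bfN$, as conjectured in \cite{GW} and proved in \cite{Gin}.
\end{enumerate}

For a coweight $\lambda$ of $K$, put
\[
\Delta(\lambda)=\frac12\sum_{\xi}|\langle\xi,\lambda\rangle|-\sum_{\alpha>0}|\langle\alpha,\lambda\rangle|,
\]
where $\xi$ runs over the weights of $\bfN$ with multiplicity and $\alpha$ over the positive roots of $K$. Let $\bO\subseteq\g\cong\g^*$ be the orbit of a nilpotent $e$, and choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h$ a dominant coweight. We view $\varsigma(\lambda)$ as a weight of $G$, write $\varsigma(\lambda)^+$ for its dominant conjugate, and define
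\[
\Delta_{\bO}(\lambda)=\Delta(\lambda)+\langle\varsigma(\lambda)^+,\rho^\vee-h/2\rangle .
\]

\begin{Theorem}\label{thm:orbits}
Suppose that $\varsigma$ is regular, that $\W$ is of finite type, and that $\Delta_\bO(\lambda)\geq1$ for all $\lambda\neq0$. Then $\W$ contains a $G$-orbit which $\mu$ maps isomorphically onto $\bO$. Its closure is a Poisson subvariety with normalization $\Spec\cO(\bO)$.
\end{Theorem}

The inequality is the goodness condition of Gaiotto and Witten \cite{GaW}, and $\Delta_\bO$ is the exponent in the monopole formulas of \cite{CHMZ}. Finite generation is proved in \cite{Gin} in cases (a) and (c) and in genus zero. We will not need this, since a Coulomb branch is always of finite type.

\subsection{Consequences for exceptional groups}
Together, these theorems give our main application.

\begin{Theorem}\label{thm:main}
Let $G$ be an almost simple group of type $F_4$, $E_6$, $E_7$ or $E_8$. None of the following is isomorphic, even as an abstract variety, to a Coulomb branch:
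\begin{enumerate}
\item $\overline{T^*(G/U_P)}$ for a parabolic subgroup $P\neq G$, where in type $E_6$ we assume that $L$ is not of type $D_5$;
\item $\W_{g,b}$ for $b\geq1$ and $2g-2+b\geq1$;
\item the relative Langlands dual of $T^*\bfN$, for a representation $\bfN$ of $G^\vee$ with $\Delta\geq0$.
\end{enumerate}
In type $G_2$, the same holds for $\W_{g,b}$ if $b\geq1$ and $2g-2+b\geq2$.
\end{Theorem}

Part (1) includes the universal implosion $\overline{T^*(G/U)}$. It shows that the conjecture of \cite{DHK,BDGHZ2} proved in \cite{GW} does not extend to these groups, whatever gauge group and representation one allows. The same goes for its generalization to products of general linear groups in \cite{DG}. In physical language, part (2) says that these Sicilian theories have no mirror which is a gauge theory of cotangent type. In particular they have no unitary magnetic quiver.

\begin{Remark}
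We do not know what happens in the cases of types $G_2$ and $E_6$ which the theorem leaves out. Our argument also says nothing about types $B$, $C$ and $D$, because classical nilpotent orbit closures have no exceptional degenerations \cite{KP}.
\end{Remark}

\section{Proof of the restriction on degenerations}

We work over $\C$ and write $\ad_H=\{H,-\}$. We use the following facts about a symplectic variety $(X,\omega)$.
\begin{enumerate}
\item[(S1)] $X$ has rational Gorenstein singularities \cite{Bea}. Conversely, a variety with rational Gorenstein singularities and a symplectic form on its smooth locus is a symplectic variety \cite[Theorem 6]{Nam}.
\item[(S2)] The leaves of $X$ are the components of the strata obtained by repeatedly passing to the singular locus. In particular, they do not depend on $\omega$. The irreducible closed Poisson subvarieties are the leaf closures, and their normalizations are symplectic varieties \cite[\S\S2--3]{Kal}.
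\item[(S3)] Let $\tilde\omega$ be the extension of $\omega$ to a resolution $\tilde X$. If $E\to\tilde X$ is a map from a smooth variety whose image in $X$ lies in a leaf, then the pullback of $\tilde\omega$ to $E$ is the pullback of the symplectic form of that leaf. See \cite[\S2]{Kal} and, for the functoriality of these pullbacks, \cite{Keb}.
\end{enumerate}

\subsection{Linear integrable systems}

\begin{Definition}\label{def:linear}
Let $X$ be an affine symplectic variety of dimension $2n$. A \emph{linear integrable system} on $X$ is a morphism $\pi\colon X\to\cB$ to an affine variety of dimension $n$ such that:
\begin{enumerate}
\item the functions pulled back from $\cB$ Poisson commute;
\item every fiber of $\pi$ has dimension at most $n$;
\item for all $H\in\cO(\cB)$ and $F\in\cO(X)$, there are $c_0,\dots,c_p\in\cO(\cB)$ with $c_p=1$ and
\begin{equation}\label{eq:ode}
\sum_{k=0}^{p}c_k\ad_H^k(F)=0 .
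\end{equation}
\end{enumerate}
\end{Definition}

Condition (3) says that along the flow of $H$, every function satisfies a linear differential equation with constant coefficients. Let $T_K\subseteq K$ be a maximal torus with Weyl group $W_K$, and put $\fc_K=\ft_K/W_K$.

\begin{Lemma}\label{lem:coulomb-linear}
The map $\M_C(K,\bfN)\to\fc_K$ is a linear integrable system.
\end{Lemma}

\begin{proof}
By \cite[\S5]{BFN1}, this map is flat and there is a birational Poisson embedding
\begin{equation}\label{eq:abelianization}
\cO(\M_C(K,\bfN))\subseteq\Big(\bigoplus_{\lambda\in X_*(T_K)}\C(\ft_K)\,e^\lambda\Big)^{W_K}.
\end{equation}
On the right, functions on $\ft_K$ commute and $\{H,e^\lambda\}=(\partial_\lambda H)e^\lambda$, up to a global sign. This gives (1) and (2). Given $F$, choose a finite $W_K$-stable set $\Lambda$ containing every $\lambda$ which occurs in $F$. Then $\prod_{\lambda\in\Lambda}(\ad_H-\partial_\lambda H)$ kills $F$. This is a monic polynomial in $\ad_H$ with coefficients in $\C[\ft_K]^{W_K}$, which gives (3).
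\end{proof}

Theorem \ref{thm:degenerations} is therefore a special case of the following result, which we prove in the rest of this section.

\begin{Theorem}\label{thm:linear}
Suppose that an affine symplectic variety admits a linear integrable system. Then no normalized leaf closure in it has an exceptional leaf of codimension two.
\end{Theorem}

\subsection{Restriction to a leaf}
For Coulomb branches, the next statement is contained in \cite[Lemma 3.2]{Web2}. It is an affine analogue of Matsushita's results on Lagrangian fibrations \cite{Mat}.

\begin{Proposition}\label{prop:rank}
Suppose that $\pi\colon X\to\cB$ satisfies (1) and (2) of Definition \ref{def:linear}. Then $\dim\overline{\pi(S)}=\frac12\dim S$ for every leaf $S$.
\end{Proposition}

\begin{proof}
The inequality $\leq$ holds for any family of commuting functions on a symplectic manifold. For the other inequality, it is enough to show that every smooth irreducible locally closed subvariety $R\subseteq S\cap\pi^{-1}(b)$ is isotropic in $S$.

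After composing $\pi$ with a finite map, we may assume that $\cB=\mathbb A^n$. Then $\pi$ is flat, since $X$ is Cohen--Macaulay. Let $C$ be a general line through $b$, with a coordinate $t$ vanishing at $b$. Let $V$ be an irreducible component of $\pi^{-1}(C)$ containing $R$. By flatness, $V$ dominates $C$. The general fibers of $V\to C$ are unions of components of general fibers of $\pi$. Hence they are generically Lagrangian submanifolds of $X_\reg$.

Choose a resolution $\tilde V\to V$ which lifts to a resolution $\tilde X$ of $X$, and in which the preimage of $\overline R$ is a divisor. Let $E$ be a component of this divisor dominating $\overline R$. The pullback $\theta$ of $\tilde\omega$ to $\tilde V$ vanishes on the general fibers of $t$, so $dt\wedge\theta=0$. Near a general point of $E$ we can write $t=x^a$, where $a\geq 1$ and $x$ is a local analytic equation for $E$. Then $dx\wedge\theta=0$, so $\theta$ restricts to zero on $E$. By (S3), $R$ is isotropic.
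\end{proof}

\subsection{A lemma on binary forms}
We will reduce \eqref{eq:ode} to an identity between binary forms. Arguments with leading forms of this kind are familiar from Dixmier's work on the Weyl algebra \cite{Dix} and Abhyankar's on the Jacobian problem \cite{Abh}.

\begin{Lemma}\label{lem:binary}
Let $H,F\in\C[x,y]$ be nonzero forms of degrees $d\geq1$ and $n$, with $F^d$ not proportional to $H^n$. Put $\delta=H_x\partial_y-H_y\partial_x$. Suppose that $\sum_k c_k\delta^kF=0$, where the $c_k$ are forms, not all zero, with $\delta c_k=0$. Then $H$ has a linear factor of multiplicity at least $d/2$.
\end{Lemma}

\begin{proof}
Let $\ell$ be a linear factor of $H$, of multiplicity $m_\ell$. For a nonzero form $Q$, set
\[
\nu_\ell(Q)=m_\ell\deg Q-d\ord_\ell Q .
\]
This is additive on products. Choose coordinates with $\ell=x$, and put $m=m_\ell$, $q=\deg Q$ and $j=\ord_xQ$. The terms of lowest order in $x$ of $H$ and $Q$ are multiples of $x^my^{d-m}$ and $x^jy^{q-j}$. The Jacobian of these two monomials is $(mq-dj)\,x^{m+j-1}y^{d+q-m-j-1}$. Therefore
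\begin{equation}\label{eq:nu}
\nu_\ell(Q)\neq0\quad\Longrightarrow\quad\delta Q\neq0\ \text{ and }\ \nu_\ell(\delta Q)=\nu_\ell(Q)+d-2m_\ell .
\end{equation}
In particular, $\nu_\ell(c_k)=0$ whenever $c_k\neq0$.

Summing over the distinct linear factors of $H$ gives $\sum_\ell\nu_\ell(F)=d\,(n-\sum_\ell\ord_\ell F)\geq0$. If no $\nu_\ell(F)$ were positive, then all would vanish and $F^d$ would be proportional to $H^n$. So $\nu_\ell(F)>0$ for some $\ell$.

Suppose that $m_\ell<d/2$ for this $\ell$. By \eqref{eq:nu}, every $\delta^kF$ is nonzero, and $\nu_\ell(c_k\delta^kF)=\nu_\ell(F)+k(d-2m_\ell)$ whenever $c_k\neq0$. These numbers are distinct. Thus nonzero terms $c_k\delta^kF$ of the same degree have distinct orders along $\ell$, and their sum cannot vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
Let $Z\subseteq X$ be a leaf closure, $\tilde Z$ its normalization, and $S\subseteq\tilde Z$ a leaf of codimension two with group $\Gamma$. We may assume that $\Gamma$ is not cyclic.

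The image of $\overline S$ in $X$ is a Poisson subvariety of dimension $\dim Z-2$, hence a leaf closure. By Proposition \ref{prop:rank}, some $H\in\cO(\cB)$ vanishes on $S$ but not on $Z$. Since the relations \eqref{eq:ode} are monic, they remain nontrivial on $Z$.

\emph{Leading forms.} Near a point of $S$, write $\tilde Z=\Omega\times(\mathbb D/\Gamma)$, with $\Omega$ a ball in $S$ and $\mathbb D$ a ball in $\C^2$ with coordinates $x,y$. By Hartogs' theorem, the symplectic form pulls back to a $\Gamma$-invariant symplectic form on $\Omega\times\mathbb D$. By invariance, the two factors are orthogonal along $\Omega\times0$. So $\epsilon=\{x,y\}|_{\Omega\times0}$ is nowhere zero.

Expand a nonzero function $F$ in powers of $x$ and $y$. Let $\ord F$ be the lowest degree which occurs, and let $\bar F$ be the term of that degree. Thus $\bar F$ is a $\Gamma$-invariant binary form depending holomorphically on $s\in\Omega$. The bracket $\{F,F'\}$ has order at least $\ord F+\ord F'-2$, and its term of that degree is $\epsilon\,(\bar F_x\bar F'_y-\bar F_y\bar F'_x)$.

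Put $d=\ord H\geq1$ and $\delta=\bar H_x\partial_y-\bar H_y\partial_x$. Given a nonzero $F\in\cO(Z)$, take a relation \eqref{eq:ode}. Among the $k$ with $c_k|_Z\neq0$, let $I$ be the set of those which minimize $\ord c_k+k(d-2)$. The lowest terms of \eqref{eq:ode} and of the identities $\{H,c_k\}=0$ give
\begin{equation}\label{eq:leading}
\sum_{k\in I}\epsilon^k\,\bar c_k\,\delta^k\bar F=0,\qquad\delta\bar c_k=0 .
\end{equation}

\emph{Choice of $F$.} The exceptional curve $\mathbb P^1/\Gamma$ of $(\operatorname{Bl}_0\C^2)/\Gamma$ corresponds to the trivalent node of the Dynkin diagram. Over a Zariski neighborhood of the generic point of $S$, the minimal resolutions of the transverse singularities fit together algebraically, since they are obtained by repeatedly blowing up the singular locus. The trivalent curves sweep out an algebraic divisor $E$ in this resolution.

Choose $F,F'\in\cO(Z)$ such that $F/F'$ restricts to a rational function on $E$ which is nonconstant on the general fiber of $E\to S$. Then $\ord F=\ord F'$, and this restriction is $\bar F/\bar F'$. So for general $s$, at least one of $\bar F(s)$ and $\bar F'(s)$ satisfies the non-proportionality hypothesis of Lemma \ref{lem:binary}. By \eqref{eq:leading}, the form $\bar H(s)$ has a linear factor of multiplicity at least $d/2$ for general $s$.

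\emph{Conclusion.} The factors of such multiplicity form a $\Gamma$-stable subset of $\mathbb P^1$ with one or two points. A non-cyclic $\Gamma$ has no fixed point on $\mathbb P^1$, and for groups of type $E$ all orbits have at least four points. So $\Gamma$ is binary dihedral, and $\bar H(s)$ is a multiple of $q^{d/2}$, where $q$ is a quadratic form vanishing on an orbit of size two. There are finitely many such orbits and $\Omega$ is connected. Hence a single $q$ works for all $s\in\Omega$.

Finally, suppose that the type is $D_4$. There are then three orbits of size two. They give the three singular points of $(\operatorname{Bl}_0\C^2)/\Gamma$, and so correspond to the three outer nodes. The function $H$ has singled out one of them over each small open subset of $S$. These choices agree on overlaps, because $\bar H$ is intrinsically a function on the normal bundle of $\Omega$ in the local smooth cover. So $\pi_1(S)$ fixes an outer node, and $S$ is not exceptional. \qed

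\section{Consequences for balanced products}

\subsection{The graded structure of $\W$}
Fix $T\subseteq B\subseteq G$, with unipotent radical $U$, opposite unipotent subgroup $U^-$ and Weyl group $W$. Identify $\g^*$ with $\g$. We may assume that $\varsigma(T_K)\subseteq T^\vee$. Then $\varsigma$ gives maps $\ft_K\to\ft$ and $T\to T_K^\vee$.

Let $(e_0,2\rho^\vee,f_0)$ be a principal triple with $e_0\in\fb$, and let $\kappa\colon\fc\to e_0+\g^{f_0}$ be the Kostant section. For $a\in\ft$, there is a unique $u(a)\in U^-$ with $\kappa(a)=\Ad_{u(a)}(e_0+a)$. By uniqueness,
\begin{equation}\label{eq:u}
u(t^2a)=t^{-2\rho^\vee}u(a)\,t^{2\rho^\vee}.
\end{equation}
The centralizer of $e_0+a$ lies in $B$. So we obtain a homomorphism $j_a\colon J_a\to T$, sending $z$ to the image of $u(a)^{-1}zu(a)$ in $B/U$.

Put $X=\M_C(K,\bfN)$ and $A=\cO(X)$. Over a general $a\in\ft_K$, the fiber of $X$ is $T_K^\vee$, and $J_a$ acts on it by translation through $J_a\to T\to T_K^\vee$; see \cite[\S2]{GW}. Thus $e^\lambda$ transforms by the character $\varsigma(\lambda)\circ j_a$, up to a sign convention which will play no role.

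We give $A$ the grading of \cite[(2.10)]{BFN1}, in which $\ft_K^*$ has degree $2$ and the bracket has degree $-2$. Splitting the filtration of \cite[\S6(i)]{BFN1} gives a decomposition of graded $\C[\fc_K]$-modules
\begin{equation}\label{eq:monopole}
A=\bigoplus_{\lambda\text{ dominant}}A^\lambda,\qquad A^\lambda\cong\C[\ft_K]^{W_{K,\lambda}}\cdot r_\lambda,\qquad\deg r_\lambda=2\Delta(\lambda),
\end{equation}
where $W_{K,\lambda}$ is the stabilizer of $\lambda$. Under \eqref{eq:abelianization}, the element corresponding to $p\,r_\lambda$ involves only those $e^{\lambda'}$ for which the dominant conjugate of $\lambda'$ is at most $\lambda$. Its coefficient of $e^\lambda$ is $p\,q_\lambda$, for a fixed nonzero $q_\lambda\in\C(\ft_K)$.

The map $G\times\fc\to\g_\reg$, $(g,c)\mapsto\Ad_g\kappa(c)$, is a $J$-torsor. Hence $\W^\circ=(G\times X)/J$ is a normal variety, affine over $\g_\reg$. In particular it is quasi-affine, and it is open in $\W=\Spec\cO(\W^\circ)$. It is the Hamiltonian reduction of $(G\times\fc)\times X$ by $J$, so its smooth locus is symplectic; see \cite[\S1.2]{Gin}. The formula
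\[
t\cdot[g,x]=[g\,t^{2\rho^\vee},\,t\cdot x]
\]
defines an action of $\Gm$, by \eqref{eq:u}. It commutes with $G$, and it gives $\mu$ degree $2$ and the bracket degree $-2$.

Let $\cS=e+\g^f$ be the Slodowy slice. The action $t*w=t^{-h}(t\cdot w)$ preserves
\[
Y=\mu^{-1}(\cS)\subseteq\W\qquad\text{and}\qquad Y^\circ=Y\cap\W^\circ .
\]
It covers the action $t*x=t^2\Ad_{t^{-h}}x$ on $\cS$, which contracts $\cS$ to $e$ with all weights at least $2$.

\subsection{A bound on degrees}

\begin{Proposition}\label{prop:degrees}
Suppose that $\varsigma$ is regular and that $\Delta_\bO(\lambda)\geq1$ for all $\lambda\neq0$. Then every nonconstant $*$-homogeneous function on $Y^\circ$ has degree at least $2$.
\end{Proposition}

\begin{proof}
Let $\bK_e\subseteq G\times\fc$ be the preimage of $\cS$. It is affine, smooth over $\fc$, and a $J$-torsor over $\cS_\reg=\cS\cap\g_\reg$. We have
\[
\cO(Y^\circ)=\big(\cO(\bK_e)\otimes_{\C[\fc]}A\big)^J .
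\]
Let $F$ be a nonconstant element of degree $n$, and decompose it according to \eqref{eq:monopole}. Its components are functions $F_\lambda$ on $\bK_e\times_\fc\ft_K$ of degree $n-2\Delta(\lambda)$.

Suppose first that $F=F_0$. Then $F$ is a function on $\cS_\reg\times_\fc\fc_K$. The scheme $\cS\times_\fc\fc_K$ is Cohen--Macaulay, since $\cS\to\fc$ is a flat map of smooth varieties. Its irregular locus has codimension at least two in every fiber over $\fc_K$. So $F$ lies in $\C[\cS]\otimes_{\C[\fc]}\C[\fc_K]$, which is generated in degrees at least $2$. Hence $n\geq2$.

Otherwise, choose $\lambda\neq0$ maximal with $F_\lambda\neq0$. The coefficient of $e^\lambda$ in $F$ is $q_\lambda F_\lambda$. Since $F$ is $J$-invariant, we get
\begin{equation}\label{eq:semi}
F_\lambda(gz,a)=\chi(j_a(z))\,F_\lambda(g,a)\qquad(z\in J_a),
\end{equation}
where $\chi=\pm\varsigma(\lambda)$. Conjugating $\varsigma$ by the normalizer of $T^\vee$ changes neither $\W$ nor $\Delta_\bO$, so we may assume that $\chi$ is dominant.

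Consider the $T$-torsor $G\times^U\fb\to G\times^B\fb$ over the Grothendieck--Springer resolution, with action $[g,x]\tau=[g\tau,\Ad_\tau^{-1}x]$. Restrict it to $\cS$ and pull it back along $\ft_K\to\ft$. We obtain a $T$-torsor $\hat\cS\to\tilde\cS$. The base $\tilde\cS$ is smooth over $\ft_K$ and proper over $\cS\times\ft_K$, and its part over $\cS_\reg$ is $\cS_\reg\times_\fc\ft_K$. Over this part, the map
\[
(g,a)\longmapsto\big([g\,u(a),\,e_0+a],\,a\big)
\]
identifies $\hat\cS$ with the torsor induced from $\bK_e\times_\fc\ft_K$ by $j$. By \eqref{eq:semi}, $F_\lambda$ therefore defines a function $\phi$ on the regular part of $\hat\cS$, with $\phi(p\tau)=\chi(\tau)\phi(p)$.

The regular part is dense in every fiber of $\tilde\cS\to\ft_K$. It contains the general fiber, because $\varsigma$ is regular. So its complement has codimension at least two, and $\phi$ extends to $\hat\cS$. By \eqref{eq:u}, $\phi$ has degree $n-2\Delta(\lambda)$ for the action
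\[
t*([g,x],a)=\big([t^{-h}g,\,t^2x]\,t^{2\rho^\vee},\,t^2a\big).
\]

Choose $p\in\hat\cS$ with $\phi(p)\neq0$. By properness, the image of $t*p$ in $\tilde\cS$ has a limit as $t\to0$. The limit is a fixed point, so its Borel subgroup contains $t^h$. Hence $\Gm$ acts on the fiber of $\hat\cS$ over it through the cocharacter $\beta=2\rho^\vee-wh$ of $T$, for some $w\in W$. A $\Gm$-equivariant $T$-torsor over $\mathbb A^1$ is determined by its fiber at the origin. It follows that $(t*p)\,t^{-\beta}$ has a limit in $\hat\cS$. Since
\[
\phi\big((t*p)\,t^{-\beta}\big)=t^{\,n-2\Delta(\lambda)-\langle\chi,\beta\rangle}\,\phi(p),
\]
the exponent is nonnegative. As $\chi$ and $h$ are dominant, we conclude that
\[
n\geq2\Delta(\lambda)+\langle\chi,2\rho^\vee-wh\rangle\geq2\Delta(\lambda)+\langle\chi,2\rho^\vee-h\rangle=2\Delta_\bO(\lambda)\geq2 .
\]
The sign in $\chi$ does not affect the equality, because $-w_0$ fixes both $\rho^\vee$ and $h$.
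\end{proof}

\subsection{Proof of Theorem \ref{thm:orbits}}
The action map $G\times Y\to\W$ is a base change of $G\times\cS\to\g$, and so it is smooth. Hence $Y$ is reduced and $Y^\circ$ is dense in it. By Proposition \ref{prop:degrees}, $\cO(Y)=\C\oplus\mathfrak m$, where $\mathfrak m$ lies in degrees at least $2$. The ideal $\mathfrak m$ defines the unique $*$-fixed point $y\in Y$, and $\mu(y)=e$.

The slice $\cS$ is cut out by $\dim\bO$ homogeneous affine-linear functions $\ell_i$. The matrix $(\{\ell_i,\ell_j\})$ is invertible at $e$, and so, by contraction, on all of $\cS$. Let $(C^{ij})$ be its inverse. Pulling back by $\mu$, we obtain the Dirac bracket
\[
\{F,F'\}_Y=\{F,F'\}-\sum_{i,j}\{F,\ell_i\}\,C^{ij}\,\{\ell_j,F'\}
\]
on $\cO(Y)$, which has degree $-2$. At a point of $Y$, the rank of the bracket of $\W$ is $\dim\bO$ plus the rank of the Dirac bracket. For degree reasons $\{\mathfrak m,\mathfrak m\}_Y\subseteq\mathfrak m$, just as for the vertex of a good Coulomb branch \cite[\S3.2]{Web2}. So the Hamiltonian vector fields on $\W$ span a space of dimension $\dim\bO$ at $y$.

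This space contains the tangent space of $Gy$, and $Gy$ maps onto $\bO$. Thus $\dim Gy=\dim\bO$, and all Hamiltonian vector fields are tangent to $Gy$. In particular, $Z=\overline{Gy}$ is a Poisson subvariety.

The stabilizer $G_y\subseteq G_e$ contains $G_e^\circ$, by dimension. It also contains the centralizer of $(e,h,f)$, which preserves $Y$ and commutes with $*$. Hence $G_y=G_e$, and $\mu$ identifies $Gy$ with $\bO$. We obtain inclusions $\cO(\overline\bO)\subseteq\cO(Z)\subseteq\cO(\bO)$. The ring $\cO(\bO)$ is the normalization of $\cO(\overline\bO)$, so it is also the normalization of $\cO(Z)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\bO$ be the orbit with Bala--Carter label $D_4$ in types $E_6$, $E_7$ and $E_8$, the orbit $B_3$ in type $F_4$, and the regular orbit in type $G_2$. The closure $\overline\bO$ contains an orbit of codimension two, labeled $D_4(a_1)$, $F_4(a_3)$ and $G_2(a_1)$ respectively. Along this orbit, each branch of $\overline\bO$ has a singularity of type $D_4$ on whose diagram the monodromy acts by the full group $S_3$. This is the singularity denoted $G_2$ in \cite{Slo} and in the graphs of \cite{FJLS}. So $\Spec\cO(\bO)$ has an exceptional leaf.

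We check the inequality in Theorem \ref{thm:orbits}. Put $\eta=\rho^\vee-h/2$. Outside type $G_2$, every coefficient of $\eta$ in the basis of simple coroots is at least $1$, by the table in Appendix \ref{appendix}.
\begin{enumerate}
\item Use the orbit $\bO\times\{0\}$ of $G\times L$. For a weight $\lambda$ which is dominant for $L$, we have $\Delta(\lambda)=-2\langle\lambda,\rho_L^\vee\rangle$. So
\[
\Delta_{\bO\times0}(\lambda)=\langle\lambda^+,\eta\rangle-\langle\lambda,\rho^\vee_L\rangle\geq\langle\lambda^+,\eta-(\rho_L^\vee)^+\rangle ,
\]
where $+$ denotes the conjugate which is dominant for $G$. By Lemma \ref{lem:roots}, this is at least $1$ for $\lambda\neq0$.
\item Use the orbit $\bO\times\{0\}^{b-1}$ of $G^b$. For dominant $\lambda$, the relevant function is $\langle\lambda,(2g-3+b)\rho^\vee+\eta\rangle$. This is at least $1$ for $\lambda\neq0$ if $2g-2+b\geq1$. In type $G_2$ we have $\eta=0$, and the same holds if $2g-2+b\geq2$.
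\item Here $\Delta_\bO(\lambda)=\Delta(\lambda)+\langle\lambda^+,\eta\rangle\geq1$ for $\lambda\neq0$.
\end{enumerate}

Now suppose that one of these schemes $\W$ is isomorphic to an affine symplectic variety $X'$ with a linear integrable system, such as a Coulomb branch. Then $\W$ is of finite type and has rational Gorenstein singularities. Since $\cO(\W)=\cO(\W^\circ)$, the complement of $\W^\circ$ has codimension at least two. So the smooth locus of $\W$ is symplectic for its own bracket, and by (S1) this bracket makes $\W$ a symplectic variety.

By Theorem \ref{thm:orbits} and (S2), $\W$ has a leaf closure with normalization $\Spec\cO(\bO)$. Leaves do not depend on the symplectic form, so the same is true of $X'$. This contradicts Theorem \ref{thm:linear}. \qed

\subsection{Quiver varieties}
Theorem \ref{thm:degenerations} also applies on the other side of three-dimensional mirror symmetry. For a quiver $Q$ and a dimension vector $\mathbf n$, let $\M_H(Q,\mathbf n)$ be the affine quiver variety at parameter zero, that is, the reduced Higgs branch.

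\begin{Corollary}
Let $Q$ be a quiver without loops which has a full subquiver of affine type $E$ with minimal imaginary root $\delta$. If $\mathbf n\geq\delta$, then $\M_H(Q,\mathbf n)$ is not isomorphic to a Coulomb branch.
\end{Corollary}

\begin{proof}
By \cite{BS}, $\M_H(Q,\mathbf n)$ is a symplectic variety whose leaves are the strata of fixed representation type. The variety $\M_H(Q,\delta)$ is a Kleinian singularity of type $E$. Adding vertex simple modules gives a map $\M_H(Q,\delta)\to\M_H(Q,\mathbf n)$. It is a closed embedding, since both coordinate rings are generated by traces along cycles. Its image is the closure of a stratum. Now apply Theorem \ref{thm:degenerations} and (S2).
\end{proof}

This covers the star-shaped quiver whose Coulomb branch gives $\W_{0,3}$ for $\SL_n$ with $n\geq3$, as well as every affine quiver of type $E$ with $\mathbf n\geq\delta$.

\appendix
\section{Inequalities for root systems}\label{appendix}

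We use Bourbaki's numbering, give long roots squared length $2$, and write coweights in the basis of simple coroots. Thus the $j$th coefficient of a coweight is its pairing with the fundamental weight $\omega_j$. Weighted Dynkin diagrams are taken from \cite[\S8.4]{CM}. For the orbit $\bO$ used above, the vector $\eta=\rho^\vee-h/2$ and the number $m=\min_j(\eta_j-1)^2/|\omega_j|^2$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
G&\text{diagram of }\bO&\eta&(|\omega_j|^2)_j&m\\ \hline
F_4&2200&(6,12,9,5)&(2,6,3,1)&\frac{25}{2}\\
E_6&020200&(5,6,9,12,9,5)&(\frac43,2,\frac{10}3,6,\frac{10}3,\frac43)&12\\
E_7&2020000&(12,\frac{37}2,24,36,\frac{57}2,20,\frac{21}2)&(2,\frac72,6,12,\frac{15}2,4,\frac32)&\frac{361}6\\
E_8&00000022&(40,59,79,117,95,72,48,24)&(4,8,14,30,20,12,6,2)&\frac{529}2
\end{array}
\]

\begin{Lemma}\label{lem:roots}
Let $L$ be a proper Levi subgroup of one of these groups, other than $D_5\subseteq E_6$. Then every coefficient of $\eta-(\rho_L^\vee)^+$ is at least $1$.
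\end{Lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the claim holds if $|\rho_L^\vee|^2\leq m$. The number $|\rho_L^\vee|^2$ is a sum over the simple factors of $L$. A factor of type $A_k$ contributes $k(k+1)(k+2)/12$, or twice this if its roots are short. A factor of type $D_k$ contributes $(k-1)k(2k-1)/6$. Factors of types $B_2$, $B_3$, $C_3$, $E_6$ and $E_7$ contribute $5$, $14$, $\frac{35}2$, $78$ and $\frac{399}2$.

Apart from $D_5\subseteq E_6$, only five cases exceed the bound. In each of them, $2(\rho_L^\vee)^+$ is given by the weighted Dynkin diagram of the orbit with Bala--Carter label $L$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
L\subseteq G&\text{diagram}&(\rho_L^\vee)^+&\eta-(\rho_L^\vee)^+\\ \hline
B_3\subseteq F_4&2200&(5,9,6,3)&(1,3,3,2)\\
C_3\subseteq F_4&1012&(5,\frac{19}2,7,4)&(1,\frac52,2,1)\\
D_4\subseteq E_6&020200&(3,5,6,9,6,3)&(2,1,3,3,3,2)\\
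A_5\subseteq E_6&211012&(4,5,7,\frac{19}2,7,4)&(1,1,2,\frac52,2,1)\\
E_6\subseteq E_7&2022020&(11,15,21,30,23,16,8)&(1,\frac72,3,6,\frac{11}2,4,\frac52)
\end{array}
\]
All entries in the last column are at least $1$.
\end{proof}

\end{document}
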